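# Short proofs of the coexistence theorems for chase-escape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that red survives in chase-escape on the $d$-ary tree if and only if $\lambda>2d-1-2\sqrt{d^2-d}$. Both directions come from one quadratic. The proof uses no path counting or asymptotic estimates, and the critical case needs no separate treatment. We also give short proofs of the other two theorems of Durrett, Junge and Tang. The proof for the ladder applies to every strip and includes the critical case, both of which they left open.

## 1. Introduction

In chase-escape, each vertex of a graph $G$ is white, red or blue. Each edge $e$ carries passage times $R_e$ and $B_e$, all independent.

- If one endpoint of $e$ has been red and the other white for time $R_e$, the white endpoint turns red.
- If one endpoint has been blue and the other red for time $B_e$, the red endpoint turns blue.

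Initially the root $\rho$ is red, the rest of $G$ is white, and an extra blue vertex is attached to $\rho$ by an edge $\mathfrak e$. Unless stated otherwise, $R_e$ and $B_e$ are exponential with rates $\lambda>0$ and $1$.

Let $A$ be the event that red is present at all times, and put $\lambda_c(G)=\sup\{\lambda:P_\lambda(A)=0\}$. Our graphs have bounded degree, so only finitely many changes occur in finite time. Every red vertex eventually turns blue, by induction along the path by which red reached it. Hence $A$ is almost surely the event that infinitely many vertices turn red.

The main theorem is Theorem 1 of Durrett, Junge and Tang [DJT].

**Theorem 1.** *Let $\mathbb T_d$ be the rooted tree in which every vertex has $d\ge2$ children, and let $\lambda_*=2d-1-2\sqrt{d^2-d}$. Then $P_\lambda(A)=0$ if and only if $\lambda\le\lambda_*$. In particular, $\lambda_c(\mathbb T_d)=\lambda_*\sim 1/(4d)$ and $P_{\lambda_c}(A)=0$.*

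The next two theorems contain the remaining theorems of [DJT].

**Theorem 2.** *Let $H$ be a finite connected graph. On the Cartesian product $\mathbb Z\times H$, we have $P_\lambda(A)=0$ if and only if $\lambda\le1$.*

For the third theorem, both colours spread only along the edges of the oriented lattice $\vec{\mathbb Z}^d$. The origin starts red and $(-1,0,\dots,0)$ starts blue. The passage times have laws
$$R_e\sim p\delta_1+(1-p)\delta_\infty,\qquad B_e\sim p\delta_0+(1-p)\delta_m,$$
and blue wins ties. Let $\mathcal C$ be the set of vertices reachable from the origin along edges with $R_e=1$. Let $\vec p_c(d)$ be the critical probability of oriented bond percolation.

**Theorem 3.** *If $dp\,(1-(1-p)^d)<1$, then*
$$\lim_{m\to\infty}P_{p,m}(A)=(1-p)\,P_p(|\mathcal C|=\infty).$$
*For all large $d$, the value $p=5/(4d)$ satisfies this hypothesis and exceeds $\vec p_c(d)$, so the limit is positive.*

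### Previous proofs

Kordzakhia [Kd] found the critical value on the tree. Bordenave [Bo] extended the result to more general trees using large deviations, and proved extinction at criticality by analytic methods. Kortchemski [Kt] deduced critical extinction from Biggins' theorem that the critical additive martingale of a branching random walk tends to zero.

The simplest complete proof of Theorem 1 that I know is the one in [DJT]. It uses the reflection principle and Catalan asymptotics to show that, for $\lambda<1$, red travels distance $n$ along a ray with probability of order
$$n^{-3/2}\bigl(4\lambda/(1+\lambda)^2\bigr)^n.$$
The upper bound gives extinction, with the polynomial factor deciding the critical case. The lower bound gives survival through an embedded Galton–Watson process. Later work on variants of the model [BCEHJ, HJRR] uses weighted Catalan numbers.

For the ladder $\mathbb Z\times\{0,1\}$, [DJT] prove $\lambda_c=1$ using a shape theorem, large deviations for first-passage percolation, a Markov chain of holes, and an iteration over scales. They leave wider strips and $\lambda=1$ open. Their proof on the oriented lattice combines a union bound over paths with binomial tail estimates and Stirling's formula.

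### What is new

**The tree.** The two-sided estimate above is eliminated. For extinction, we exhibit a nonnegative supermartingale that jumps by at least $1$ whenever red spreads. Since it converges, red stops spreading. In contrast to [Kt], nothing needs to be known about its limit. Conversely, extinction forces a quadratic to have a real root, and its discriminant gives $\lambda\le\lambda_*$. This direction keeps the Galton–Watson embedding of [DJT], written with passage times as in [Kt]. The quadratic is the classical busy-period equation of the M/M/1 queue.

**Strips.** A deterministic lemma shows that the time a vertex spends red is a Lipschitz function of the vertex. This reduces the problem to a random walk and replaces all four ingredients listed above. To my knowledge, Theorem 2 is new for wider strips and for the ladder at $\lambda=1$.

**The oriented lattice.** A one-step supermartingale inequality replaces the path counting and tail estimates.

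All the tools used are textbook facts, with one exception. To choose $p$ in Theorem 3 we use, as [DJT] do, the theorem of Cox and Durrett [CD] that $d\,\vec p_c(d)\to1$. The three sections below are independent of each other.

## 2. The tree: proof of Theorem 1

The roots of $(1+\lambda)^2=4d\lambda$ are $\lambda_*<1$ and $1/\lambda_*=2d-1+2\sqrt{d^2-d}\sim4d$. We must therefore show that $P_\lambda(A)=0$ if and only if
$$\lambda<1\quad\text{and}\quad 4d\lambda\le(1+\lambda)^2. \tag{1}$$

### Condition (1) implies extinction

Put $x=2/(1+\lambda)$. By (1), we have $x>1$ and $\lambda dx+1/x\le1+\lambda$.

Give each white vertex with a non-white parent the weight $x^k$, where $k$ is its current number of red ancestors. Let $\Phi$ be the total weight.

A vertex with $k=0$ keeps its weight forever. A vertex with $k\ge1$ turns red at rate $\lambda$, and is then replaced by its $d$ children, each of weight $x^{k+1}$. At rate $1$ its topmost red ancestor turns blue, and its weight falls to $x^{k-1}$. Its contribution to the drift of $\Phi$ is therefore
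$$x^k\bigl(\lambda dx+1/x-1-\lambda\bigr)\le0 .$$

So $\Phi$, observed at the successive jumps of the process and held constant after extinction, is a nonnegative supermartingale. It converges almost surely. But each time a vertex turns red, $\Phi$ increases by $x^k(dx-1)\ge1$. Hence only finitely many vertices turn red.

### Extinction implies condition (1)

Suppose that $P_\lambda(A)=0$. Fix a ray from $\rho$, and let $U$ be the number of its vertices, other than $\rho$, that ever turn red. We first show that
$$P(U\ge n)\le d^{-n}\qquad(n\ge1). \tag{2}$$

Let $R_v,B_v$ be the passage times of the edge above $v$, with $B_\rho=B_{\mathfrak e}$. For a downward path $u=v_0,\dots,v_n=v$, write $u\to v$ if
$$R_{v_1}+\dots+R_{v_j}<B_{v_0}+\dots+B_{v_{j-1}}\qquad(1\le j\le n). \tag{3}$$
This relation is transitive. For $u=\rho$, it says that red reaches each $v_j$ before blue reaches $v_{j-1}$. Thus $v$ turns red exactly when $\rho\to v$.

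Fix $n$. Call $v$ an offspring of $u$ if $v$ lies $n$ generations below $u$ and $u\to v$. For distinct $u$ in generations $0,n,2n,\dots$, the offspring are determined by disjoint sets of passage times. Starting from $\rho$, we get a Galton–Watson process with mean $d^nP(U\ge n)$, and by transitivity all its members turn red. It must die out, so its mean is at most $1$. This proves (2).

By (2), $U$ is almost surely finite, and $y=E z^U$ is finite for each $z\in(1,d)$. The number of red vertices on the ray starts at $1$, and moves up at rate $\lambda$ and down at rate $1$ until it hits $0$. The variable $U$ counts its up-steps. If the first step is down, then $U=0$. Otherwise the walk must go from $2$ to $1$ and then from $1$ to $0$, so $U$ is $1$ plus two independent copies of itself. Therefore
$$(1+\lambda)y=1+\lambda zy^2 .$$

This quadratic has a real root, so $4z\lambda\le(1+\lambda)^2$. Letting $z\uparrow d$ gives the second half of (1). The same equation gives
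$$\lambda(zy-1)=1-1/y\le y-1<zy-1,$$
so $\lambda<1$. ∎

**Remark.** Corollary 2 of [DJT] also follows. Under (1), the final value of $\Phi$ is at least the number of vertices that were ever red. Fatou's lemma gives $\sum_n d^nP(U\ge n)\le dx<\infty$. On any graph, a path along which red spreads from $\rho$ is self-avoiding and satisfies (3), because blue can follow the same path. If there are at most $d^n$ self-avoiding paths of length $n$ from $\rho$, then $P_\lambda(A)\le d^nP(U\ge n)\to0$ for all $\lambda\le\lambda_*$.

## 3. Strips: proof of Theorem 2

Let $r(v)$ and $b(v)$ be the times at which $v$ turns red and blue. Its *lifetime* is $\ell(v)=b(v)-r(v)$, with $\ell(v)=0$ if $v$ stays white. Note that $\ell(\rho)=B_{\mathfrak e}$. For a set of edges $F$, let $R(F)$ and $B(F)$ be the sums of its red and blue times, and put $w(F)=R(F)+B(F)$. All paths are self-avoiding.

**Lemma.** *Let $\gamma$ be a path from $u$ to $v$. If $\ell(u)>w(\gamma)$, then*
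$$r(v)\le r(u)+R(\gamma)\qquad\text{and}\qquad b(u)\le b(v)+B(\gamma).$$
*Consequently, $|\ell(u)-\ell(v)|\le w(\gamma)$ always holds.*

*Proof.* Suppose first that $\gamma$ is a single edge $e$. Since $u$ stays red for longer than $R_e$, the vertex $v$ is non-white by time $r(u)+R_e$. Also $b(u)\le\max\{r(u),b(v)\}+B_e$. The maximum must be $b(v)$, since $\ell(u)>B_e$. This proves both inequalities. They give $\ell(v)\ge\ell(u)-w(e)$, so the argument can be repeated along a longer path. The last assertion follows by subtraction and symmetry. ∎

### Cutting the strip into blocks

We use a regeneration device of the kind that Ahlberg [Ah] used for first-passage percolation. Let $\rho=(0,o)$, and call $\{n\}\times H$ column $n$.

For even $n\ge0$, let $F_n$ consist of the edges inside columns $n$ and $n+1$, together with the *bridge* from $(n,o)$ to $(n+1,o)$. Let $S_n$ consist of the other edges between these two columns. Call $n$ a *gate* if
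$$\lambda R_e,\,B_e<\varepsilon\ \text{ for all }e\in F_n,\qquad \lambda R_e,\,B_e>1\ \text{ for all }e\in S_n .$$
Here $\varepsilon>0$ is fixed so small that $w(F_n)<\min\{1,1/\lambda\}$ at every gate.

At a gate, neither colour crosses an edge of $S_n$. Indeed, a red crossing out of $u$, or a blue crossing into $u$, would require $\ell(u)>w(F_n)$. The lemma, applied to a detour in $F_n$, then shows that the target had already changed colour.

Even integers are gates independently, with the same positive probability. List the gates as $n_0<n_1<\cdots$, and put $g_k=(n_k,o)$ and $L_k=\ell(g_k)$. If $\gamma_0$ is the straight path from $\rho$ to $g_0$, the lemma gives
$$|L_0-B_{\mathfrak e}|\le w(\gamma_0). \tag{4}$$

Let *block $k$* consist of the bridge at $n_k$ and all edges with both endpoints in columns $n_k+1,\dots,n_{k+1}$. The blocks, with their passage times, are i.i.d. and independent of $(B_{\mathfrak e},w(\gamma_0))$. This holds because the gaps between gates are i.i.d., and the gate condition constrains each edge separately, so it creates no dependence between its two sides.

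Let $T^R_k$ and $T^B_k$ be the minima of $R(\gamma)$ and $B(\gamma)$ over paths from $g_k$ to $g_{k+1}$ in block $k$. Put
$$\xi_k=T^B_k-T^R_k,\qquad W_k=1+w(\text{block }k),$$
and write $(\xi,W)$ for a pair with this law. We use three properties.

- $|\xi|\le W$, and $W$ has all moments because block lengths have geometric tails.
- $E\xi^2>0$, because $\xi$ contains the independent, nonconstant summand $B_e-R_e$ of the bridge.
- $E\xi=(1-1/\lambda)\,ET^B_0$, because exchanging $\lambda R_e$ with $B_e$ on every edge preserves both the law and the gates.

Each colour can reach $g_{k+1}$ only by passing through $g_k$ and then crossing block $k$. Hence
$$r(g_{k+1})\ge r(g_k)+T^R_k,\qquad b(g_{k+1})\ge b(g_k)+T^B_k .$$
Apply the lemma to the minimizing paths. The first inequality is an equality if $L_k>W_k$, and the second is an equality if $L_{k+1}>W_k$. Subtracting gives
$$L_{k+1}\ge L_k+\xi_k\quad\text{if }L_k>W_k, \tag{5}$$
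$$L_{k+1}\le\max\{L_k+\xi_k,\,W_k\}\quad\text{always}. \tag{6}$$

### Survival for $\lambda>1$

Here $E\xi>0$. By the strong law of large numbers, which also gives $W_k/k\to0$,
$$D=\sup_{k\ge0}\,(W_k-\xi_0-\dots-\xi_{k-1})<\infty\quad\text{almost surely}.$$
The variable $B_{\mathfrak e}$ is unbounded and independent of $D+w(\gamma_0)$. So (4) shows that $L_0>D$ with positive probability. On this event, (5) and induction give
$$L_k\ge L_0+\xi_0+\dots+\xi_{k-1}>W_k$$
for all $k$. Thus every $g_k$ turns red.

### Extinction for $\lambda\le1$

Here $E\xi\le0$. Define a Markov chain on $[1,\infty)$ by
$$M_0=1+B_{\mathfrak e}+w(\gamma_0),\qquad M_{k+1}=\max\{M_k+\xi_k,\,W_k\}.$$
By (4) and (6), $L_k\le M_k$. We show that $\liminf M_k<\infty$ almost surely, using a logarithmic test function in the manner of Lamperti [La].

From state $t$, the increment of the chain is $\Delta=\max\{\xi,W-t\}$. It satisfies $|\Delta|\le W$ and
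$$0\le t(\Delta-\xi)\le t(2W-t)^+\le W^2 .$$
By dominated convergence, $tE(\Delta-\xi)\to0$ and $E\Delta^2\to E\xi^2$ as $t\to\infty$. Since $\log(1+u)\le u-u^2/2+u^3/3$ for $u>-1$, and $E\xi\le0$,
$$t^2\,E\log(1+\Delta/t)\le tE(\Delta-\xi)-\frac{E\Delta^2}{2}+\frac{EW^3}{3t}\longrightarrow-\frac{E\xi^2}{2}<0 .$$
So for some constant $K$, the process $\log M_k$, started at any index and stopped when $M_k\le K$, is a nonnegative supermartingale. It has a finite limit. Hence $P(M_k\to\infty)=0$, as claimed.

Call block $k$ a *trap* if all $|H|$ edges from column $n_k+1$ to column $n_k+2$ have red time greater than $M_k+1$. By the lemma, every lifetime in column $n_k+1$ is at most $L_k+w(F_{n_k})<M_k+1$. So red cannot pass a trap.

These $|H|$ edges play no part in defining the gates. Given $M_0$ and the earlier blocks, block $k$ is therefore a trap with probability $e^{-\lambda|H|(M_k+1)}$. These probabilities have infinite sum, because $\liminf M_k<\infty$. By Lévy's conditional Borel–Cantelli lemma, there is almost surely a trap.

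Thus red reaches only finitely many columns to the right of the root. By symmetry, the same holds to the left. ∎

## 4. The oriented lattice: proof of Theorem 3

If $B_{\mathfrak e}=0$ or $\mathcal C$ is finite, red dies out. From now on, condition on $B_{\mathfrak e}=m$. This event has probability $1-p$ and is independent of $\mathcal C$.

Put $s=1-(1-p)^d$. Since $dps<1$, we can fix $a>1$ such that $ads\,(p+a^{-m})\le1$ for all large $m$. Let $|v|$ be the sum of the coordinates of $v$, and let $b(v)\in[0,\infty]$ be the time at which $v$ turns blue. For $n\ge0$, define
$$\Psi_n=\sum_{|v|=n}a^{\,n+1-b(v)},\qquad\text{so that }\Psi_0=a^{1-m}.$$
Because the edges are oriented, the times $b(v)$ with $|v|\le n$ are determined by the edges ending at levels at most $n$. Let $\mathcal G_n$ be the $\sigma$-field generated by those edges.

As observed in [DJT], a vertex $v$ with $|v|\ge1$ can turn blue only if one of its $d$ incoming edges has red time $1$. Let $I_v$ be the indicator of this event, so that $EI_v=s$. Blue must also arrive along an incoming edge $uv$. Therefore
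$$a^{-b(v)}\le I_v\sum_{u:\ uv\text{ an edge}}a^{-b(u)-B_{uv}} .$$
For $|v|=n+1$, the variables $I_v$ and $B_{uv}$ are independent of each other and of $\mathcal G_n$. Each $u$ has $d$ outgoing edges, so for large $m$,
$$E[\Psi_{n+1}\mid\mathcal G_n]\le ads\,(p+a^{-m})\,\Psi_n\le\Psi_n .$$

The maximal inequality for nonnegative supermartingales gives $P(\sup_n\Psi_n\ge1)\le a^{1-m}$. Outside this event, $b(v)>|v|+1$ whenever $|v|\ge0$. By induction, each $v\in\mathcal C$ then turns red at time $|v|$ and is still red at time $|v|+1$. So red survives if $\mathcal C$ is infinite. Removing the conditioning, we obtain
$$0\le(1-p)\,P_p(|\mathcal C|=\infty)-P_{p,m}(A)\le a^{1-m}\longrightarrow0 .$$

Finally, for $p=5/(4d)$ we have $dps\to\frac54(1-e^{-5/4})<1$ as $d\to\infty$. Also $p>\vec p_c(d)$ for large $d$, since $d\,\vec p_c(d)\to1$ by [CD]. ∎
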